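# Counting tilt-induced dipolar resonances in waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the confinement-induced resonances (CIRs) that occur when two polarized dipoles in a harmonic waveguide are tilted. We use the full three-dimensional Hamiltonian, with no pseudopotential, Born approximation or channel truncation. We first derive an exact, convergent pole expansion of the one-dimensional (1D) scattering length for bosons and fermions. We then prove a universal law for dipolar lengths $a_d$ much larger than the oscillator length $a_\perp$. For all but a vanishing fraction of interaction strengths, turning the dipoles from parallel to perpendicular removes, to leading order, $\gamma\,(a_d/a_\perp)^{6/5}$ bound states with the symmetry of the incident channel. The constant $\gamma\simeq0.0186$ is explicit and depends neither on the statistics nor on the short-range core, however small. For generic short-range forces the sweep crosses asymptotically at least this many CIRs, and the exponent $6/5$ is sharp.

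*Introduction*.—Transverse confinement changes how ultracold particles collide. In a waveguide it produces CIRs for both bosons [1] and fermions [2], and these are used to control 1D gases [3]. The dipole-dipole interaction (DDI) offers a further control parameter, the angle between the dipoles and the waveguide.

Dipolar CIRs have been studied with projected potentials [4], frame transformations [5] and multimode numerics [6]. Shi and Yi [7] treated them with the Huang-Yang pseudopotential, using Born-approximated scattering lengths and a partial-wave cutoff. They obtained a single-pole formula for bosons and found numerically that tilting the dipoles induces CIRs. The field direction also tunes confined $p$-wave scattering [8]. Calculations for tilted dipoles [9], including recent work with realistic potentials [10], show the importance of excited transverse modes and short-range physics. Semiclassical counts of dipolar bound states exist in free space, where they depend strongly on the short-range cutoff [11]. To our knowledge, no previous work determines how many resonances a tilt produces, or proves that the full Hamiltonian has any.

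In this Letter we address both questions. We replace the single-pole formula by an exact expansion valid at every dipole strength and angle. We then count its poles along a sweep of the angle for $a_d\gg a_\perp$, where the DDI cannot be treated as a zero-range force. Although the individual resonance positions are sensitive to the core, their net number is universal.

*Two-body Hamiltonian*.—Let $\mu$ be the reduced mass and $\hbar=1$. We measure lengths in $a_\perp=(\mu\omega_\perp)^{-1/2}$, and energies in $\omega_\perp/2$ from the lowest threshold. With $a_d=\mu d^2$ and $\rho^2=x^2+y^2$,

$$H=A+\lambda v_\theta,\qquad A=-\nabla^2+\rho^2-2,\qquad \lambda=2a_d/a_\perp, \tag{1}$$

$$v_\theta=\frac{1-3(\hat d\cdot\hat r)^2}{r^3}+w_\theta,\qquad \hat d=(\sin\theta,0,\cos\theta). \tag{2}$$

The wave function vanishes in a hard core $r\le r_c$. The real short-range term $w_\theta$ is supported in $r_c<r<r_0$, where $0<r_c<r_0\le1$. It is a fixed function $w$, invariant under inversion and under $y\to-y$, rotated with the dipoles about the $y$ axis.

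We require that the Fourier components of $w$ in the angle about that axis satisfy $\|w\|_*=\sum_ke^{|k|}\sup|w_k|<\infty$. This makes $v_\theta$ analytic in $\theta$. It includes $w=0$ and all bounded isotropic potentials. We fix a number $M$ with $|v_\theta|\le M/r^3$.

The open transverse mode is $\phi_0=\pi^{-1/2}e^{-\rho^2/2}$. It couples only to states that are even in $y$ and have even (bosons) or odd (fermions) inversion parity. All states and counts below refer to this sector. The open-channel component of a function $u$ is $f_u(z)=\int\phi_0u\,dx\,dy$.

The DDI has the tail $P/|z|^3$, where $P=1-3\cos^2\theta$ vanishes at the magic angle $\theta_m$. The threshold scattering solution $\Phi$ therefore contains a logarithm [6,12], and we define the scattering length by

$$f_\Phi(z)=z-\lambda P\ln(z/\ell)-a_{1D}+o(1),\qquad z\to\infty. \tag{3}$$

The reference length $\ell$ plays the role of the inverse collision momentum [6]. As in Ref. [7], a CIR is a zero of $a_{1D}$ for bosons and a pole of $a_{1D}$ for fermions.

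*Formulation*.—We use the Birman-Schwinger-Weinberg method [13,14]. Let $\mathcal H$ be the completion of the smooth, compactly supported real functions on $r>r_c$ in the scalar product

$$\mathcal E(u,u')=\int\left[\nabla u\cdot\nabla u'+(\rho^2-2)uu'\right]d^3r ,$$

and write $\mathcal E(u)=\mathcal E(u,u)$. Define $K$ by $\mathcal E(u,Ku')=-\int v_\theta uu'$. This operator is compact and self-adjoint (Supplemental material, Sec. A). Its nonzero eigenvalues $1/\lambda_j$ give the threshold states

$$(A+\lambda_jv_\theta)\psi_j=0,\qquad \mathcal E(\psi_j,\psi_k)=\delta_{jk},\qquad c_j=\lim_{z\to\infty}f_{\psi_j}(z).$$

We order the positive couplings as $\lambda_1\le\lambda_2\le\cdots$ and give negative labels to the negative ones. By the min-max principle, the number of bound states of $H$ is

$$N(\lambda,\theta)=\#\{j\ge1:\lambda_j(\theta)<\lambda\}.$$

Let $u_0$ be the threshold solution for the hard core alone, with $f_{u_0}=z-a_0$ for $z>1$. Let $b\in\mathcal H$ solve $Ab=-v_\theta u_0$. Section A shows that

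$$f_b=-P\ln z-a_1(\theta)+o(1),\qquad \lim_{z\to\infty}f_{Ku}=\tfrac12\mathcal E(b,u)\quad(u\in\mathcal H), \tag{4}$$

where the first relation defines $a_1$. For $\lambda\ne\lambda_j$, the unique solution of $H\Phi=0$ with $\Phi-u_0\in\mathcal H$ is

$$\Phi=u_0+\lambda b+\lambda^2K(1-\lambda K)^{-1}b .$$

Equations (3) and (4) then give

$$a_{1D}=a_0+\lambda(a_1+P\ln\ell)-\tfrac12\lambda^2\,\mathcal E\big(b,(1-\lambda K)^{-1}b\big).$$

If $Ku=0$, then $v_\theta u=0$, so $b$ is orthogonal to the kernel of $K$. Equation (4) also gives $\mathcal E(b,\psi_j)=2c_j/\lambda_j$. Expanding $b$ in the $\psi_j$, we obtain

$$a_{1D}=a_0+\lambda(a_1+P\ln\ell)+\sum_j\frac{2c_j^2\,\lambda^2}{\lambda_j(\lambda-\lambda_j)},\qquad \sum_j\frac{4c_j^2}{\lambda_j^2}=\mathcal E(b). \tag{5}$$

This expansion is exact for both statistics. The sum rule proves absolute convergence and controls truncation. If all terms with $|\lambda_j|\le2\lambda$ are kept, the error is at most $\lambda^2$ times the omitted part of the sum rule.

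Now fix $\lambda$ and vary $\theta$. A *crossing* is a pair $(j,\theta_*)$ with $\lambda_j(\theta_*)=\lambda$ and $0\le\theta_*\le\pi/2$. Let $n(\lambda)$ be the number of crossings. Near a nondegenerate crossing with nonzero slope $\tau_j$,

$$a_{1D}=-\frac{2c_j^2}{\tau_j\,(\theta-\theta_*)}+O(1),\qquad \tau_j\equiv\frac{d\ln\lambda_j}{d\theta}=\lambda_j\int(\partial_\theta v_\theta)\,\psi_j^2 , \tag{6}$$

where the last equality is the Hellmann-Feynman formula.

We call $\lambda$ *regular* if every crossing is nondegenerate, has $c_j\tau_j\ne0$, and avoids the angles $0$, $\theta_m$ and $\pi/2$. For generic $w$, meaning a dense $G_\delta$ set in the norm $\|\cdot\|_*$, all but countably many $\lambda>0$ are regular (Sec. F).

*Counting law for strong dipoles*.—Denote the average over one octave of interaction strengths by

$$\langle X\rangle_\Lambda=\frac1{\ln2}\int_\Lambda^{2\Lambda}X\,\frac{d\lambda}{\lambda}.$$

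For $w=0$ this is a scan of the dipole moment at fixed core and trap.

Our main result is the following. There are constants $C$ and $\Lambda_0$, depending only on $M$, such that for all $\Lambda\ge\Lambda_0$, all $r_c$ and $w$, all $\theta_1$ and $\theta_2$, and both statistics,

$$\Big\langle\Big|N(\lambda,\theta_1)-N(\lambda,\theta_2)-\big[F(\theta_2)-F(\theta_1)\big]\Big(\frac{a_d}{a_\perp}\Big)^{6/5}\Big|\Big\rangle_\Lambda\le C\Lambda^{20/19}\ln\Lambda, \tag{7}$$

$$\langle n\rangle_\Lambda\le C\Lambda^{6/5}. \tag{8}$$

Here

$$F(\theta)=\frac{2^{6/5}B(\frac7{10},\frac32)}{24\pi^2}\int d\hat r\,\big[3(\hat d\cdot\hat r)^2-1\big]_+^{6/5}\,(1-\hat r_z^2)^{3/10}, \tag{9}$$

with $B$ the beta function and $[t]_+=\max(t,0)$. The proofs are in Secs. B–D and do not assume regularity.

The exponent has a simple origin. The DDI balances the trap at the distance $\lambda^{1/5}$, a scale familiar from collisions in layers [15]. The local momentum there is also of order $\lambda^{1/5}$, so the phase-space volume that feels the tilt is of order $\lambda^{6/5}$.

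Weyl's law alone does not give Eq. (7). The phase-space volume near the core is of order $(\lambda/r_c)^{3/2}$, and the usual error estimates diverge as $r_c\to0$. We instead bound the local density of the threshold states uniformly in $r_c$. Averaging over the coupling, in the spirit of Wegner's estimate [16], then shows that the core contribution cancels between the two angles.

The function $F$ is strictly increasing on $[0,\pi/2]$ (Sec. E), so every angular interval contains a finite share of the crossings. For the full sweep, set $m=2t/3=1-(\hat d\cdot\hat r)^2$ in Eq. (9). This gives

$$\gamma\equiv F(\tfrac\pi2)-F(0)=\frac{2^{12/5}B(\frac7{10},\frac32)}{18\pi}\int_0^1\frac{(1-t)^{6/5}}{\sqrt{1-m}}\Big[{}_2F_1\big(-\tfrac3{10},\tfrac12;1;m\big)-m^{3/10}\Big]dt . \tag{10}$$

Integrating the series in $m$ term by term gives $0.4997-0.3091$ for the integral, so $\gamma\simeq0.0186$.

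Since $6/5-20/19>2/15$, Markov's inequality turns Eq. (7) into

$$\Delta N\equiv N(\lambda,0)-N(\lambda,\tfrac\pi2)=\big[\gamma+O(\Lambda^{-1/15})\big]\,(a_d/a_\perp)^{6/5} \tag{11}$$

for all but a fraction $O(\Lambda^{-1/15})$ of the couplings in $[\Lambda,2\Lambda]$.

*Resonances of dipolar bosons*.—Let $\lambda$ be regular, and let $n_\pm$ count the crossings with $\pm\tau_j>0$. Then $n_+-n_-=\Delta N$. At least $n_+-n_--1$ pairs of neighboring crossings both have $\tau_j>0$. By Eq. (6), $a_{1D}$ runs from $-\infty$ to $+\infty$ between the members of each such pair. Hence the sweep contains **at least $\Delta N-1$ CIRs for every choice of $\ell$**.

In the zero-energy limit $\ell\to\infty$ the count is exact. Let $\tilde a$ be $a_{1D}$ at $\ell=1$. For $\theta\ne\theta_m$, the CIR condition reads $\tilde a/(\lambda P)=-\ln\ell$. The left side is meromorphic in $\theta$ with simple poles, so for large $\ell$ there is one solution near each pole and no other. The poles are the $n$ crossings and, if $\tilde a(\theta_m)\ne0$, the magic angle. If $\tilde a(\theta_m)=0$, the magic angle is itself a CIR. In either case there are exactly $n+1$ CIRs.

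For the lowest bosonic state we have a result that needs no average, genericity or large parameter. For any $r_c$ and any isotropic $w$, Sec. E proves that $\lambda_1$ is nondegenerate and

$$\lambda_1(\theta')<\lambda_1(\theta)\quad(0\le\theta'<\theta\le\pi/2),\qquad c_1(\theta)\ne0. \tag{12}$$

Thus, throughout the nonempty window $\lambda_1(0)<\lambda<\lambda_1(\pi/2)$, the pair unbinds at exactly one angle, and $a_{1D}$ diverges there.

*Resonances of dipolar fermions*.—For fermions the CIRs are the poles of Eq. (5), which do not depend on $\ell$. At regular $\lambda$ their number is **exactly $n\ge\Delta N$**. Equations (7) and (8) give

$$[\gamma-o(1)]\,\big\langle(a_d/a_\perp)^{6/5}\big\rangle_\Lambda\le\langle n\rangle_\Lambda\le C\,\big\langle(a_d/a_\perp)^{6/5}\big\rangle_\Lambda . \tag{13}$$

Reference [7] found one tilt-induced fermionic resonance at the dipole strengths it considered. Equation (13) shows that the mean number grows without bound, with exponent exactly $6/5$. The same holds for bosons in the zero-energy limit. The leading term of Eq. (11) is about 5 at $a_d/a_\perp=100$ and about 74 at $a_d/a_\perp=1000$, although our bounds do not quantify the corrections at these values.

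*Conclusions*.—We have obtained an exact resonance expansion for tilted dipoles in a waveguide, a core-independent law for the number of bound states removed by a tilt, and upper and lower bounds of the same order on the number of CIRs. These are zero-energy results for elastic collisions, and the counting law allows a small exceptional set of couplings. Apart from Eq. (12), nonzero widths are proved only for generic short-range forces, which need not be axially symmetric about $\hat d$. For a particular force some crossings could have zero width, while Eqs. (7) and (8) remain valid. How many of the resonances can be resolved in a gas of polar molecules depends on their widths and on losses, which we have not estimated.

---

# Supplemental material for "Counting tilt-induced dipolar resonances in waveguides"

We write $v=v_\theta$ and $\|\cdot\|$ for the $L^2$ norm, and extend all wave functions by zero into the core. In Secs. B–D, $\Lambda$ is large, $L=\Lambda^{1/5}$, and all constants depend only on $M$. The Hardy, Kato and Bargmann inequalities, Dirichlet-Neumann bracketing, analytic perturbation theory and unique continuation are used in their standard forms [14].

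### A. Threshold solutions

Write $u=f_u\phi_0+u_Q$. The transverse operator $-\nabla_\perp^2+\rho^2$ equals 2 on $\phi_0$ and is at least 4 on its complement. Therefore

$$\mathcal E(u)=\|f_u'\|^2+\mathcal E(u_Q),\qquad \mathcal E(u_Q)\ge\tfrac12\big(\|\nabla u_Q\|^2+\|\rho u_Q\|^2\big)\ge2\|u_Q\|^2 .$$

For $\mathcal E(u)\le1$, the Cauchy-Schwarz and Hardy inequalities give

$$|f_u(z)-f_u(0)|\le|z|^{1/2},\qquad \int\frac{u_Q^2\,d^3r}{|\mathbf r-\mathbf r'|^2}\le8\quad\text{for every }\mathbf r'. \tag{S1}$$

For fermions $f_u(0)=0$. For bosons, the condition $u=0$ in the core bounds $|f_u(0)|$ by a constant depending on $r_c$. It follows that $\int_{r>R}|v|u^2\to0$ as $R\to\infty$, uniformly on the unit ball of $\mathcal H$. With Rellich's local compactness theorem, this proves that $K$ is compact. It has infinitely many positive eigenvalues because $v<0$ on an open set.

To construct $u_0$, take a smooth function $\eta(z)$ of the required parity, with $\eta=0$ for $|z|\le1$ and $\eta=z$ for $z\ge2$. The source $A(\eta\phi_0)=-\eta''\phi_0$ is a bounded functional on $\mathcal H$. Subtracting its Riesz representative from $\eta\phi_0$ gives $u_0$. By Eq. (S1), $u\mapsto-\int vu_0u$ is also bounded, and its representative is $b$.

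For $z>1$, projecting $Ab=-vu_0$ on $\phi_0$ gives $f_b''=P/z^2+O(z^{-3})$. Since $f_b'$ is square integrable, two integrations give the first relation in Eq. (4). Both $b$ and $a_1$ depend linearly on $v$ and are analytic in $\theta$.

For $u\in\mathcal H$, the transverse norm of $u$ is $O(z^{1/2})$. The function $g=Ku$ obeys $Ag=-vu$, so $f_g''=O(z^{-5/2})$. Hence $f_g'=O(z^{-3/2})$, and $f_g$ has a limit $c$.

Now apply Green's identity to $u_0$ and $g$ on $|z|<Z$. The closed-channel boundary terms are integrable in $Z$, so they vanish along a sequence $Z\to\infty$. The remaining terms give

$$-\int vu_0u=\lim_{Z\to\infty}2\big(f_gf_{u_0}'-f_{u_0}f_g'\big)(Z)=2c ,$$

which is the second relation in Eq. (4).

### B. Local density of the threshold states

We allow an extra compactly supported radial potential $0\le W\le\Lambda^2$. Let $\psi_j$ solve $(A+W+\lambda_jv)\psi_j=0$ and be orthonormal in the form $\mathcal E_W(u)=\mathcal E(u)+\int Wu^2$. Let $J=\{j:\Lambda\le\lambda_j\le2\Lambda\}$. We claim that

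$$\Gamma(\mathbf r)\equiv\sum_{j\in J}\psi_j(\mathbf r)^2\le C\big(\Lambda^{1/2}r^{-3/2}+1+r\big). \tag{S2}$$

Let $\mathcal U$ be the set of combinations $u=\sum_J\alpha_j\psi_j$ with $\sum\alpha_j^2\le1$. Then $\Gamma(\mathbf r)=\max_{\mathcal U}u(\mathbf r)^2$, and Eq. (S1) holds on $\mathcal U$.

We first bound $f_u(0)$ for bosons, independently of $r_c$. Take $g=\chi_0(r)v\phi_0$, where $\chi_0\ge0$ is a fixed smooth bump supported in $1<r<2$. The eigenvalue equations give

$$\Big|\int gvu\Big|=\Big|\mathcal E_W\Big(g,\sum_J\frac{\alpha_j}{\lambda_j}\psi_j\Big)\Big|\le\frac{\mathcal E_W(g)^{1/2}}{\Lambda}\le C .$$

By Eq. (S1), $\int gvu=f_u(0)\int\chi_0v^2\phi_0^2+O(1)$. The last integral is bounded below uniformly in $\theta$, so $|f_u(0)|\le C$.

Next let $\mathcal B$ be the ball centered at $\mathbf r$ with radius

$$\varepsilon=\tfrac12\min\big(1,\Lambda^{-1/2}r^{3/2}\big)\le r/2 .$$

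For both statistics, Eq. (S1) now gives

$$\|u\|_{L^2(\mathcal B)}\le C\big[\varepsilon+\varepsilon^{3/2}(1+r)^{1/2}\big],\qquad u\in\mathcal U. \tag{S3}$$

We have $(A+W)u=-2\Lambda v\hat u$, where $\hat u=\sum_J\alpha_j\lambda_j\psi_j/(2\Lambda)$ also lies in $\mathcal U$. Kato's inequality gives

$$-\nabla^2|u|\le2|u|+2\Lambda|v||\hat u| .$$

This holds across the core as well, because extension by zero adds a nonnegative surface term to $\nabla^2|u|$.

The Green function of a ball is at most $1/(4\pi|\mathbf r-\mathbf r'|)$, whose $L^2(\mathcal B)$ norm is $O(\varepsilon^{1/2})$. The mean-value inequality therefore yields

$$|u(\mathbf r)|\le C\varepsilon^{-3/2}\|u\|_{L^2(\mathcal B)}+C\varepsilon^{1/2}\Big(\|u\|_{L^2(\mathcal B)}+\Lambda r^{-3}\|\hat u\|_{L^2(\mathcal B)}\Big).$$

Since $\varepsilon^2\Lambda r^{-3}\le1$, Eq. (S3) gives $u(\mathbf r)^2\le C(\varepsilon^{-1}+1+r)$. This proves Eq. (S2).

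### C. Derivation of the counting law

Let $\Lambda\le\lambda\le2\Lambda$, and choose $R=\Lambda^{3/19}$ and $\delta=\Lambda^{-1/19}$. Then

$$\Lambda^{1/2}R^{7/2}=\Lambda/\delta=\delta\Lambda^{3/2}R^{-5/2}=\Lambda^{20/19}.$$

*Changing the potential near the core.* Let $W=2R^2$ for $r<R$ and $W=0$ elsewhere. Let $N_W\le N$ count the bound states of $H+W$. For the potentials $tW$ with $0\le t\le1$, the couplings $\lambda_j(t)$ are continuous and piecewise analytic. They obey $d\ln\lambda_j/dt=\int W\psi_j^2\ge0$.

The difference $N-N_W$ counts the couplings that pass $\lambda$ as $t$ increases. Integrating over $\ln\lambda$ and using Eq. (S2) for each $t$, we find

$$\int_\Lambda^{2\Lambda}(N-N_W)\frac{d\lambda}\lambda=\int_0^1dt\int W\,\Gamma_t\,d^3r\le CR^2\big(\Lambda^{1/2}R^{3/2}+R^4\big)\le C\Lambda^{20/19}. \tag{S4}$$

*Separating the core.* Let $N_{\rm in}$ count the negative eigenvalues of $-\nabla^2+R^2+\lambda v$ on $r_c<r<R$ with Dirichlet conditions. Rotations about $y$ preserve the sector, so $N_{\rm in}$ does not depend on $\theta$. Let $N_{\rm out}(R')$ be the Dirichlet count for $H$ on $r>R'$. Because $\rho^2-2\le R^2$ for $r<R$, we have $N\ge N_{\rm in}+N_{\rm out}(R)$.

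For the opposite bound, take radial functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1=0$ for $r\ge R$ and $\chi_2=0$ for $r\le R-\delta$. They can be chosen with $\sum_i|\nabla\chi_i|^2\le3/\delta^2$. The localization identity reads

$$\|\nabla u\|^2=\sum_i\|\nabla(\chi_iu)\|^2-\sum_i\|u\nabla\chi_i\|^2 .$$

Since $2R^2-2-3/\delta^2\ge R^2$, it gives $N_W\le N_{\rm in}+N_{\rm out}(R-\delta)$. Thus

$$N_{\rm out}(R)\le N-N_{\rm in}\le N_{\rm out}(R-\delta)+(N-N_W). \tag{S5}$$

*Counting the exterior states.* Take the box $|x|,|y|<Y$, $|z|<Z$. Here $Y\in[3L,4L]$ and $Z\in[2\Lambda^{1/3},3\Lambda^{1/3}]$ are multiples of $\delta$, so the volume is $O(\Lambda^{11/15})$.

Beside the box, for $|z|<Z$, the potential is positive and contributes no states. For $|z|>Z$ we have $\lambda v\ge-2\lambda/|z|^3\ge-1/2$. With the comparison potential $-2\lambda/|z|^3$, only the lowest transverse mode can bind. Bargmann's bound then gives at most $1+\lambda/Z=O(\Lambda^{2/3})$ Neumann states at each end.

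Divide the box into cubes of side $\delta$, with the coordinate planes among the faces. For a lower bound, impose Dirichlet conditions on the cubes contained in $r>R$. For an upper bound, impose Neumann conditions on the cubes meeting $r>R-\delta$. Replace the potential on each cube by its maximum or minimum, respectively.

Inversion and $y\to-y$ generate a group of order four that permutes the cubes freely. Our sector therefore contains exactly one quarter of the cube states.

A cube with constant potential $-k^2$ has $k^3\delta^3/(6\pi^2)+O(1+k^2\delta^2)$ negative eigenvalues for either boundary condition. Put

$$k^2=[2-\rho^2-\lambda v]_+\le\kappa^2\equiv2+2\lambda/r^3 .$$

Where $k>0$ we have $\rho\le\kappa$, so $|\nabla k^3|\le C(\kappa^2+\kappa^3/r)$. The errors from lattice counting and from the variation of $k$ add up to at most

$$C\int_{\text{box},\ r>R/2}\Big(\frac1{\delta^3}+\frac{\kappa^2}\delta+\frac{\delta\kappa^3}r\Big)d^3r\le C\Big(\frac{\Lambda^{11/15}}{\delta^3}+\frac{\Lambda\ln\Lambda}\delta+\frac{\delta\Lambda^{3/2}}{R^{5/2}}\Big).$$

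The layer $|r-R|\le3\delta$, in which the two families of cubes differ, contributes $O(\delta\Lambda^{3/2}R^{-5/2})$ to $\int k^3$. Dropping the constant 2 from $k^2$ changes the integral over the box by at most $3\int\kappa=O(\Lambda\ln\Lambda)$. Extending the resulting integral beyond the box adds at most $C\int_Z^\infty(\lambda/z^3)^{5/2}dz=O(Z)$. Both exterior counts in Eq. (S5) therefore equal

$$\frac1{24\pi^2}\int_{r>R}[-\lambda v-\rho^2]_+^{3/2}\,d^3r+O(\Lambda^{20/19}\ln\Lambda). \tag{S6}$$

*The angular dependence.* Put $\alpha=\lambda[3(\hat d\cdot\hat r)^2-1]_+$ and $\beta=1-\hat r_z^2$. The integral $\int_{r>R}(\alpha/r^3)^{3/2}d^3r$ is finite and independent of $\theta$. It exceeds the integral in Eq. (S6) by $\int_{r>R}D\,d^3r$, where

$$D=(\alpha/r^3)^{3/2}-[\alpha/r^3-\beta r^2]_+^{3/2},\qquad 0\le D\le C\Lambda^{1/2}r^{1/2}.$$

Including the ball $r<R$ changes $\int D$ by $O(\Lambda^{1/2}R^{7/2})$. With $t=\beta r^5/\alpha$ and one integration by parts,

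$$\int_0^\infty D\,r^2dr=\frac{\alpha^{6/5}\beta^{3/10}}5\int_0^\infty\frac{1-[1-t]_+^{3/2}}{t^{13/10}}\,dt=B\big(\tfrac7{10},\tfrac32\big)\,\alpha^{6/5}\beta^{3/10}.$$

Hence Eq. (S6) equals a $\theta$-independent term minus $F(\theta)(\lambda/2)^{6/5}$, up to $O(\Lambda^{20/19}\ln\Lambda)$. Insert this in Eq. (S5), subtract the results for the two angles, and average using Eq. (S4). This proves Eq. (7).

### D. Upper bound on the number of crossings

Here $W=0$. The curves $\lambda_j(\theta)$ are continuous and piecewise analytic. Changing variables on each monotone piece gives

$$\int_\Lambda^{2\Lambda}n(\lambda)\frac{d\lambda}\lambda=\int_0^{\pi/2}d\theta\sum_{j\in J}|\tau_j| . \tag{S7}$$

The integrand in Eq. (6) is large near the core, so we first remove that region by a rotation. Let $X=z\partial_x-x\partial_z$, for which $Xv=-\partial_\theta v$ and $X\rho^2=2xz$. Let $0\le\chi(r)\le1$ be smooth, equal to 1 for $r\le L$ and 0 for $r\ge2L$, with $|\chi'|\le C/L$.

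The vector field $\chi X$ is divergence free and tangent to the core. Testing the equation for $\psi_j$ with $\chi X\psi_j$ and integrating by parts gives

$$2\int\chi'\,\partial_r\psi_j\,X\psi_j-\int\chi\,(2xz-\lambda_j\partial_\theta v)\,\psi_j^2=0 .$$

Equation (6) then becomes

$$\tau_j=2\int\chi\,xz\,\psi_j^2-2\int\chi'\,\partial_r\psi_j\,X\psi_j+\lambda_j\int(1-\chi)(\partial_\theta v)\,\psi_j^2 .$$

Testing the same equation with $\psi_j$ times the square of a cutoff gives

$$\int_{L<r<2L}|\nabla\psi_j|^2\le CL^2\int_{L/2<r<3L}\psi_j^2 .$$

Consequently,

$$\sum_J|\tau_j|\le CL^2\int_{r<3L}\Gamma\,d^3r+C\Lambda\int_{r>L}\frac\Gamma{r^3}\,d^3r. \tag{S8}$$

The first term is $O(L^6)$ by Eq. (S2).

For the second term, Eq. (S2) gives $\Gamma\le Cr$ when $r>L$. Around a point with $\rho\ge8L$, take the ball of radius $\rho/2$. On this ball the total potential for each $\psi_j$ is at least $\rho^2/8$, with $\rho$ the value at the center. Hence $\nabla^2\Gamma\ge(\rho^2/4)\Gamma$ there. Comparison with the radial solution of the corresponding equation gives, at the center,

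$$\Gamma\le Cr\,\frac{\rho^2/4}{\sinh(\rho^2/4)}\le Cr\,e^{-\rho^2/8}.$$

Using $r^{-2}\le2/(L^2+z^2)$ for $r>L$, we obtain

$$\int_{r>L}\frac\Gamma{r^3}\,d^3r\le CL^2\int\frac{dz}{L^2+z^2}\le CL .$$

Thus the right side of Eq. (S8) is $O(L^6)=O(\Lambda^{6/5})$, and Eq. (S7) proves Eq. (8).

### E. Monotonicity in the tilt angle

We use two-point rearrangement [17]. Related reflection arguments are known for rotating obstacles [18].

Write $x=s\sin\varphi$ and $z=s\cos\varphi$, and fix $0\le\theta'<\theta\le\pi/2$. A bar denotes composition with the reflection $\varphi\to\theta+\theta'-\varphi$. This reflection exchanges the region $\mathcal S$, where $\sigma\equiv\sin(\theta+\theta'-2\varphi)>0$, with the region where $\sigma<0$. For isotropic $w$,

$$\bar v_\theta=v_{\theta'},\qquad \bar\rho^2-\rho^2=s^2\sigma\sin(\theta+\theta'),\qquad v_\theta-v_{\theta'}=\frac{3s^2\sigma}{r^5}\sin(\theta-\theta'). \tag{S9}$$

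Both differences are positive in $\mathcal S$.

Let $g_\theta$ and $h$ be the two factors in the integrand of Eq. (9). Then $F(\theta)-F(\theta')$ is a positive multiple of $\int_{\mathcal S}(g_{\theta'}-g_\theta)(\bar h-h)\,d\hat r$. This is positive by Eq. (S9), so $F$ is strictly increasing.

For bosons, $1/\lambda_1$ is the maximum of $-\int vu^2/\mathcal E(u)$. If $u$ is a maximizer, so is $|u|$. Harnack's inequality then shows that every maximizer has a fixed sign. Thus $\lambda_1$ is nondegenerate, and we may take $\psi_1>0$.

Let $u\ge0$ be a compactly supported bosonic trial function. It has period $\pi$ in $\varphi$, so $u=\bar u$ on the boundary of $\mathcal S$. Define $u^*=\max(u,\bar u)$ in $\mathcal S$ and $u^*=\min(u,\bar u)$ elsewhere. This preserves the sector, $\|u\|$ and $\|\nabla u\|$.

Set $\lambda=\lambda_1(\theta)$ and $Q_\theta(u)=\mathcal E(u)+\lambda\int v_\theta u^2$, and define $Q_{\theta'}$ with the same $\lambda$. Pairing reflected points gives

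$$Q_\theta(u)-Q_{\theta'}(u^*)=\int_{\mathcal S}\Big\{(\bar\rho^2-\rho^2)[\bar u^2-u^2]_++\lambda(v_\theta-v_{\theta'})[u^2-\bar u^2]_+\Big\}d^3r .$$

For $u=\psi_1$ the right side is strictly positive unless $\psi_1=\bar\psi_1$. That equality would force the two reflected potentials to coincide. By Eq. (S9) this means $\sin(\theta+\theta')=3\lambda r^{-5}\sin(\theta-\theta')$ for all $r>r_c$, which is impossible.

Now choose trial functions $u\to\psi_1$ almost everywhere with $Q_\theta(u)\to0$. By Fatou's lemma, $Q_{\theta'}(u^*)$ is eventually negative. Hence $\lambda_1(\theta')<\lambda_1(\theta)$.

Finally, $f=f_{\psi_1}$ is positive and obeys $|f''|\le2\lambda_1f/z^3$ for $z>1$. If $c_1=0$, integrating twice from infinity gives $\sup_{z>Z}f\le(\lambda_1/Z)\sup_{z>Z}f$. This is impossible for large $Z$, which completes the proof of Eq. (12).

### F. Generic regularity

We follow the usual strategy for generic properties of eigenfunctions [19]. Fix $\theta$ and $j\ge1$. The set of $w$ for which $\lambda_j$ is nondegenerate and $c_j\ne0$ is open. We show that it is dense.

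By unique continuation, the product of two nonzero threshold solutions in the sector cannot vanish throughout $r_c<r<r_0$. The product has the symmetries required of $w$. One of its real Fourier harmonics in $\varphi$, restricted to this shell, is therefore an admissible perturbation $\delta w$ with nonzero overlap with the product.

If $\lambda_j$ is degenerate, apply this to two orthogonal eigenfunctions. The first-order perturbation matrix then has a nonzero off-diagonal element, so the level splits. Finitely many arbitrarily small perturbations make $\lambda_j$ nondegenerate.

Suppose next that $\lambda_j$ is nondegenerate but $c_j=0$. Then $b$ is orthogonal to $\psi_j$, so $(1-\lambda_jK)g=b$ is solvable. The function $\Phi=u_0+\lambda_jg$ is a threshold solution at $\lambda=\lambda_j$, with $f_\Phi'\to1$. Since $\int v\psi_j^2=-1/\lambda_j\ne0$, we can add a multiple of $\psi_j$ to arrange $\int v\Phi\psi_j=0$.

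Let $\lambda_\epsilon$, $\psi_\epsilon$ and $c_\epsilon$ belong to the potential $v+\epsilon\,\delta w$. Green's identity, applied as in Sec. A, gives

$$2c_\epsilon=-\int\Phi\,\big[\lambda_\epsilon(v+\epsilon\,\delta w)-\lambda_jv\big]\psi_\epsilon=-\epsilon\lambda_j\int\delta w\,\Phi\psi_j+O(\epsilon^2).$$

A suitable $\delta w$ makes this nonzero, which proves density.

By Baire's theorem, there is a dense $G_\delta$ set of $w$ for which all positive $\lambda_j$ are nondegenerate, with $c_j\ne0$, at every rational $\theta$. Locally the eigenvalues and amplitudes form analytic branches in $\theta$. For such $w$, degeneracies and zeros of $c_j$ therefore occur at only countably many pairs $(j,\theta)$.

The critical values of the analytic branches also form a countable set, as do the values $\lambda_j(0)$, $\lambda_j(\theta_m)$ and $\lambda_j(\pi/2)$. Every $\lambda>0$ outside these countably many values is regular.
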